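\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cconv}{\overline{\mathrm{Conv}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Lipschitz extensions near affine maps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $v$ be a map between real Hilbert spaces, with target of dimension at least two. Ciosmak proved that $v$ is affine and $1$-Lipschitz if and only if every partially defined $1$-Lipschitz map has a $1$-Lipschitz extension at the same uniform distance from $v$. He also showed that the difference from $v$ can then be kept in the closed convex hull of its given values. We give a short, self-contained proof. The extension is defined at all points at once by minimising a strongly convex function, with no use of Kirszbraun's theorem, a minimax theorem, compactness or the Kuratowski--Zorn lemma. The converse follows from one two-point test and the Pythagorean theorem.
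\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ and $Y$ are real Hilbert spaces and $A$ is a non-empty subset of $X$. A map $u\colon A\to Y$ is called $1$-Lipschitz when
\begin{equation*}
\norm{u(a)-u(a')}\leq\norm{a-a'}\text{ for all }a,a'\in A.
\end{equation*}
The basic extension result for such maps is due to Kirszbraun \cite{Kirszbraun} and Valentine \cite{Valentine}.

\begin{thm}\label{thm:Kirszbraun}
Every $1$-Lipschitz map $u\colon A\to Y$ is the restriction of a $1$-Lipschitz map $\tilde u\colon X\to Y$.
\end{thm}

The classical proofs add one point to the domain at a time. Reich and Simons \cite{Reich} gave a proof based on a Fitzpatrick function. Constructions that avoid the Kuratowski--Zorn lemma were found by Bauschke and Wang \cite{BauschkeWang} and by Azagra, Le Gruyer and Mudarra \cite{Azagra}. For finite $A$, Murari, Furuya and Sch\"onlieb \cite[Proposition 2.2]{Murari} have expressed the latter construction through a proximal map.

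Now fix a map $v\colon X\to Y$ and ask that $\tilde u$ be no farther from $v$ than $u$ is. Ciosmak \cite[Theorem 3.9]{Ciosmak1} showed that, for $\dim Y\geq2$, this can always be achieved precisely when $v$ is affine and $1$-Lipschitz. He later treated maps $v$ defined on arbitrary subsets of $X$, for which the criterion is a family of barycentric inequalities \cite{Ciosmak2,Ciosmak3}. In these papers the existence of the extension rests on Minty's theorem on $K$-functions \cite{Minty}, and so on the minimax theorem, followed by weak compactness and the Kuratowski--Zorn lemma.

In this note we reprove the theorem of \cite{Ciosmak1} in full. Apart from elementary Hilbert space geometry, including the nearest point projection, we use only the square root of a positive operator. Theorem \ref{thm:Kirszbraun} is not assumed, and comes out as a special case.

In \S\ref{S:extension} we construct the extension. Let $T$ be the linear part of $v$ and let $K$ be a closed convex set containing the values of $u-T$. After enlarging $X$ so that $TT^*=\Id$, we take for $\tilde u(x)$ the second coordinate of the pair $(\xi,\eta)$ that minimises
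\begin{equation*}
\sup_{a\in A}\big(\norm{\eta-u(a)}^2-\norm{\xi-a}^2\big)+2\norm{\xi-x}^2\quad\text{subject to }\eta-T\xi\in K.
\end{equation*}
Each required property of $\tilde u$ follows by comparing the minimiser with one competitor.

The supremum is, up to a quadratic term, a Fitzpatrick function as in \cite{Reich}. Without the constraint, and for finite $A$, the formula is a rescaling of that in \cite{Murari}. The Lipschitz estimate is the standard one for proximal maps \cite{Moreau}, and the enlargement of $X$ is the usual dilation of a contraction \cite{Halmos}. The closest precedent for the constraint is in \cite{BauschkeWang}, where a normal cone is used, under additional hypotheses, to confine the range of a firmly nonexpansive extension. What appears to be new is the observation that, once $TT^*=\Id$, the constraint $\eta-T\xi\in K$ forces the minimiser to satisfy $\eta-Tx\in K$ as well.

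In \S\ref{S:affine} we prove the characterisation, Theorem \ref{thm:main}. For necessity we keep Ciosmak's idea of testing $v$ against an isometry that is translated far away. In \cite{Ciosmak1} two such tests are made, one for each component of the midpoint defect of $v$. In \cite{Ciosmak2,Ciosmak3} an isometric simplex is translated against the defect, and in \cite{Ciosmak3} its remaining deviation from $v$ is made orthogonal to the translation. Our test is a two-point version of this last argument. The intermediate value theorem replaces both the selection of a simplex and the construction of its embedding.

The question originates in optimal transport. For real-valued functions, extensions that preserve the uniform distance yield the mass balance condition in Klartag's needle decomposition \cite{Klartag}. Theorem \ref{thm:main} explains why that argument does not carry over to vector-valued maps; see \cite{Ciosmak1}.

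\section{Extensions close to a linear contraction}\label{S:extension}

In this section $Y$ may have any dimension. We first recall, with its proof, the standard fact that a strongly convex function has a minimiser and grows quadratically away from it.

\begin{lem}\label{lem:min}
Let $M$ be a closed convex subset of a Hilbert space $H$. Suppose that $G\colon H\to(-\infty,\infty]$ is finite at some point of $M$, and that $G-\norm{\cdot}^2$ is a supremum of continuous affine functions. Then there is $p\in M$ such that
\begin{equation}\label{eqn:growth}
G(q)\geq G(p)+\norm{q-p}^2\text{ for all }q\in M.
\end{equation}
In particular, $p$ is the only minimiser of $G$ on $M$.
\end{lem}
\begin{proof}
The function $G$ is lower semicontinuous and bounded below, so $m=\inf_MG$ is finite. As $G-\norm{\cdot}^2$ is convex, for $p,q\in M$ and $t\in(0,1)$ we have
\begin{equation*}
m\leq G\big((1-t)p+tq\big)\leq(1-t)G(p)+tG(q)-t(1-t)\norm{q-p}^2.
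\end{equation*}
Taking $t=\frac12$ shows that a minimising sequence is Cauchy. Its limit $p\in M$ satisfies $G(p)=m$. For this $p$ the inequality reads $(1-t)\norm{q-p}^2\leq G(q)-G(p)$, and we let $t$ tend to zero.
\end{proof}

\begin{pro}\label{pro:extension}
Let $T\colon X\to Y$ be linear with $\norm{T}\leq1$, and let $K\subset Y$ be closed and convex. Let $u\colon A\to Y$ be a $1$-Lipschitz map with $u(a)-Ta\in K$ for all $a\in A$. Then $u$ has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ with $\tilde u(x)-Tx\in K$ for all $x\in X$.
\end{pro}
\begin{proof}
We may assume that $TT^*=\Id$. Indeed, the operator
\begin{equation*}
X\oplus Y\ni(x,y)\mapsto Tx+(\Id-TT^*)^{1/2}y\in Y
\end{equation*}
has this property and agrees with $T$ on $X=X\oplus\{0\}$, so it suffices to extend $u$ to $X\oplus Y$ and then restrict to $X$.

The set $M=\{(\xi,\eta)\in X\oplus Y\mid\eta-T\xi\in K\}$ is closed and convex, and contains the graph of $u$. For $x\in X$ put
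\begin{equation*}
F(\xi,\eta)=\sup_{a\in A}\big(\norm{\eta-u(a)}^2-\norm{\xi-a}^2\big),\qquad G_x(\xi,\eta)=F(\xi,\eta)+2\norm{\xi-x}^2.
\end{equation*}
Since $u$ is $1$-Lipschitz, $F$ vanishes on the graph of $u$. Expanding the squares shows that $G_x(\xi,\eta)-\norm{\xi}^2-\norm{\eta}^2$ is a supremum of continuous affine functions. By Lemma \ref{lem:min}, $G_x$ has a unique minimiser $(\xi,\eta)$ on $M$, and $F$ is finite there. Define $\tilde u(x)=\eta$.

\smallskip
\emph{The map $\tilde u$ extends $u$.} For $a\in A$, the term of index $a$ in the supremum shows that everywhere
\begin{equation*}
G_a(\xi,\eta)\geq\norm{\eta-u(a)}^2+\norm{\xi-a}^2\geq0=G_a(a,u(a)).
\end{equation*}
So the minimiser of $G_a$ is $(a,u(a))$.

\smallskip
\emph{The map $\tilde u$ is $1$-Lipschitz.} Let $(\xi,\eta)$ and $(\xi',\eta')$ be the minimisers of $G_x$ and $G_{x'}$. Apply (\ref{eqn:growth}) to each, with the other as the competitor, and add. The values of $F$ cancel, leaving
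\begin{equation*}
\norm{\xi-\xi'}^2+\norm{\eta-\eta'}^2\leq2\langle\xi-\xi',x-x'\rangle\leq\norm{\xi-\xi'}^2+\norm{x-x'}^2.
\end{equation*}
Thus $\norm{\eta-\eta'}\leq\norm{x-x'}$.

\smallskip
\emph{The map $\tilde u-T$ takes values in $K$.} Let $(\xi,\eta)$ be the minimiser of $G_x$ and put
\begin{equation*}
k=\eta-T\xi\in K,\qquad z=k+2T(\xi-x).
\end{equation*}
As $\tilde u(x)-Tx=\frac12(k+z)$, it is enough to show that $z\in K$. Let $z+e$ be the point of $K$ nearest to $z$, so that
\begin{equation}\label{eqn:nearest}
\langle e,y\rangle\geq\langle e,z+e\rangle\text{ for all }y\in K.
\end{equation}
Replace $(\xi,\eta)$ by $(\xi+T^*e,\eta+e)$. Because $TT^*=\Id$, the new pair lies in $M$ and $\norm{T^*e}=\norm{e}$. Hence, by (\ref{eqn:nearest}), the term of index $a$ in $F$ changes by
\begin{equation*}
2\big\langle e,k-(u(a)-Ta)\big\rangle\leq2\langle e,k-z\rangle-2\norm{e}^2,
\end{equation*}
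while the term $2\norm{\xi-x}^2$ changes by
\begin{equation*}
4\langle e,T(\xi-x)\rangle+2\norm{e}^2=2\langle e,z-k\rangle+2\norm{e}^2.
\end{equation*}
The two right-hand sides add up to zero, so $G_x$ does not increase. The minimiser is unique, hence $e=0$ and $z\in K$.
\end{proof}

Theorem \ref{thm:Kirszbraun} is the case $T=0$, $K=Y$.

\section{Characterisation of affine maps}\label{S:affine}

We can now prove \cite[Theorem 3.9]{Ciosmak1}. Recall that the sets $A$ are non-empty, as the first condition below requires. Allowing $A=\emptyset$ in the second condition changes nothing, since a $1$-Lipschitz $v$ then serves as $\tilde u$.

\begin{thm}[Ciosmak]\label{thm:main}
Let $X,Y$ be real Hilbert spaces with $\dim Y\geq2$. For a map $v\colon X\to Y$ the following are equivalent.
\begin{enumerate}[i)]
\item Every $1$-Lipschitz map $u\colon A\to Y$, $A\subset X$, has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ with
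\begin{equation*}
v(x)-\tilde u(x)\in\cconv\{v(a)-u(a)\mid a\in A\}\text{ for all }x\in X.
\end{equation*}
\item For every $\delta>0$, every $1$-Lipschitz map $u\colon A\to Y$, $A\subset X$, with $\norm{v-u}\leq\delta$ on $A$ has a $1$-Lipschitz extension $\tilde u\colon X\to Y$ with $\norm{v-\tilde u}\leq\delta$ on $X$.
\item The map $v$ is affine and $1$-Lipschitz.
\end{enumerate}
\end{thm}
\begin{proof}
Closed balls are convex, so i) implies ii).

Assume ii), and fix $x,y\in X$. Applying ii) to the restriction of $v$ to $\{x\}$ gives $\norm{v(y)-v(x)}\leq\delta+\norm{y-x}$ for every $\delta>0$. So $v$ is $1$-Lipschitz. Put
\begin{equation*}
z=\frac{x+y}2,\qquad d=v(z)-\frac{v(x)+v(y)}2,
\end{equation*}
and suppose that $d\neq0$. As $\dim Y\geq2$, there is a line through the origin orthogonal to $d$. On this line the continuous function $p\mapsto\norm{v(x)-v(y)+2p}$ is unbounded, and at the origin it is at most $\norm{x-y}$. Hence there is $p\perp d$ at which it equals $\norm{x-y}$. For $t>0$ define
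\begin{equation*}
u(x)=v(x)+p-td,\qquad u(y)=v(y)-p-td.
\end{equation*}
Then $\norm{u(x)-u(y)}=\norm{x-y}$, and $\norm{v-u}^2=\norm{p}^2+t^2\norm{d}^2$ at both points. Let $\tilde u$ be the extension given by ii) with $\delta^2=\norm{p}^2+t^2\norm{d}^2$. The point $\tilde u(z)$ lies within $\frac12\norm{u(x)-u(y)}$ of both $u(x)$ and $u(y)$, so by the parallelogram law it is their midpoint. That is, $\tilde u(z)=v(z)-(1+t)d$, and therefore
\begin{equation*}
(1+t)^2\norm{d}^2\leq\norm{p}^2+t^2\norm{d}^2.
\end{equation*}
Since $p$ does not depend on $t$, this fails for large $t$. Thus $d=0$, and $v$ preserves midpoints. It then preserves dyadic convex combinations and, by continuity, all convex combinations. This proves iii).

Finally, assume iii) and write $v(x)=Tx+b$, with $T$ linear and $\norm{T}\leq1$. Proposition \ref{pro:extension}, applied with $K=\cconv\{u(a)-Ta\mid a\in A\}$, gives a $1$-Lipschitz extension $\tilde u$ such that for all $x\in X$
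\begin{equation*}
v(x)-\tilde u(x)\in b-K=\cconv\{v(a)-u(a)\mid a\in A\}.
\end{equation*}
This is i).
\end{proof}

\begin{rem}
The assumption $\dim Y\geq2$ was used only to find a line orthogonal to $d$. It cannot be dropped: for $Y=\mathbb{R}$ every $1$-Lipschitz $v$ satisfies ii), as one sees by truncating any $1$-Lipschitz extension between $v-\delta$ and $v+\delta$; see \cite[Proposition 3.8]{Ciosmak1}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Azagra}
D.~Azagra, E.~Le Gruyer, and C.~Mudarra, \emph{Kirszbraun's theorem via an explicit formula}, Canad. Math. Bull. \textbf{64} (2021), 142--153.

\bibitem{BauschkeWang}
H.~H. Bauschke and X.~Wang, \emph{Firmly nonexpansive and Kirszbraun--Valentine extensions: a constructive approach via monotone operator theory}, Contemp. Math., vol. 513, Amer. Math. Soc., 2010, pp.~55--64, arXiv:0807.1257.

\bibitem{Ciosmak1}
K.~J. Ciosmak, \emph{Continuity of extensions of Lipschitz maps}, Israel J. Math. \textbf{245} (2021), 567--588.

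\bibitem{Ciosmak2}
K.~J. Ciosmak, \emph{Continuity of extensions of Lipschitz maps and of monotone maps}, 2024, arXiv:2402.14699.

\bibitem{Ciosmak3}
K.~J. Ciosmak, \emph{Kirszbraun extensions preserving uniform distance in Hilbert spaces}, 2026, arXiv:2607.17672.

\bibitem{Halmos}
P.~R. Halmos, \emph{Normal dilations and extensions of operators}, Summa Brasil. Math. \textbf{2} (1950), 125--134.

\bibitem{Kirszbraun}
M.~D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. \textbf{22} (1934), 77--108.

\bibitem{Klartag}
B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1180.

\bibitem{Minty}
G.~J. Minty, \emph{On the extension of Lipschitz, Lipschitz--H\"older continuous, and monotone functions}, Bull. Amer. Math. Soc. \textbf{76} (1970), 334--339.

\bibitem{Moreau}
J.-J. Moreau, \emph{Proximit\'e et dualit\'e dans un espace hilbertien}, Bull. Soc. Math. France \textbf{93} (1965), 273--299.

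\bibitem{Murari}
D.~Murari, T.~Furuya, and C.-B. Sch\"onlieb, \emph{Universal approximation by $1$-Lipschitz networks: the vector-valued case}, 2026, arXiv:2612.03560.

\bibitem{Reich}
S.~Reich and S.~Simons, \emph{Fenchel duality, Fitzpatrick functions and the Kirszbraun--Valentine extension theorem}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2657--2660.

\bibitem{Valentine}
F.~A. Valentine, \emph{A Lipschitz condition preserving extension for a vector function}, Amer. J. Math. \textbf{67} (1945), 83--93.

\end{thebibliography}

\end{document}
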